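\documentclass{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\con}{con}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The hereditary finite basis property is undecidable]{The hereditary finite basis property\\ of semigroup varieties is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm decides whether a finite set of semigroup identities defines a hereditarily finitely based variety. This remains true for varieties of nilsemigroups inside the variety generated by the six-element Brandt monoid. In the same variety we exhibit continuum many explicit limit varieties.
\end{abstract}

\maketitle

\section{Introduction and summary}

A variety is \emph{hereditarily finitely based} if each of its subvarieties, itself included, can be defined by finitely many identities. The minimal non-finitely based varieties are called \emph{limit varieties}. By Zorn's lemma, they are exactly the minimal obstructions to being hereditarily finitely based. The usual way to recognize this property in a class of varieties is therefore to list the limit varieties of the class.

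For aperiodic monoids this approach has worked well. Jackson~\cite{Jackson-05} found the first two limit varieties. Gusev~\cite{Gusev-21} proved that there are exactly four limit varieties of aperiodic monoids with commuting idempotents. Gusev and Sapir~\cite{Gusev-Sapir} brought the number of aperiodic examples to fourteen and confined all others to one explicitly given variety.

The problem for semigroups is older. Perkins~\cite{Perkins} proved that the variety of commutative semigroups is hereditarily finitely based, and many further identities with this property were found by Poll\'ak and Volkov; see~\cite{Pollak-75,Pollak-Volkov} and the survey~\cite{Shevrin-Volkov}. The first explicit limit varieties of semigroups are due to Volkov~\cite{Volkov-82} and Poll\'ak~\cite{Pollak-89}. Countable series were given by M.~Sapir~\cite{Sapir-91} and by Lee and Volkov~\cite{Lee-Volkov}, and Kozhevnikov~\cite{Kozhevnikov} proved that periodic groups supply continuum many. All three infinite families involve non-trivial groups. We show that hereditarily finitely based semigroup varieties admit no effective description, even when the semigroups have just one idempotent and no non-trivial subgroups.

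From now on, varieties are semigroup varieties. Words over a countably infinite alphabet are written in bold. The expression $\mathbf u\approx0$ abbreviates $\mathbf uy\approx\mathbf u\approx y\mathbf u$, where $y$ is a new letter. Let $\mathbf N$ be the variety defined by
\begin{equation}\label{zero}
x^2\approx0,\qquad xyxzx\approx0,\qquad xy_1y_2\cdots y_6x\approx0,
\end{equation}
by
\begin{equation}\label{swap}
xyzxty\approx yxzxty,\qquad xzxyty\approx xzyxty,\qquad xzytxy\approx xzytyx,
\end{equation}
and by the identities obtained from~\eqref{swap} by deleting $z$, $t$ or both. This is a locally finite variety of nilsemigroups. It lies in the semigroup variety generated by any monoid for which $xyx$ is an isoterm (Lemma~\ref{inside}). Such monoids include the six-element Brandt monoid and the seven-element monoid $S(xyx)$ of factors of $xyx$ with zero adjoined. The latter generates a \emph{monoid} variety with only five subvarieties~\cite{Jackson-05}.

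Our main result is the following.

\begin{theorem}\label{main}
There is an algorithm that assigns to each Turing machine $T$ a finite set of identities defining a subvariety $\mathbf N_T$ of $\mathbf N$ such that
\begin{itemize}
\item[\textup{(i)}] if $T$ halts on the empty tape, then $\mathbf N_T$ is hereditarily finitely based;
\item[\textup{(ii)}] otherwise, $\mathbf N_T$ contains continuum many limit varieties.
\end{itemize}
Consequently, it is undecidable whether a finite set of semigroup identities defines a hereditarily finitely based variety.
\end{theorem}

It is thus also undecidable whether a finitely based variety has at most countably many subvarieties, or whether its subvarieties satisfy the descending chain condition. Moreover, no effective list of obstructions, finite or infinite, can be complete.

\begin{corollary}\label{no list}
Let $\mathbf U_1,\mathbf U_2,\dots$ be non-finitely based varieties with uniformly recursively enumerable identity bases. Then some finitely based subvariety of $\mathbf N$ contains none of the $\mathbf U_i$ and yet is not hereditarily finitely based.
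\end{corollary}

Continuum many limit subvarieties of $\mathbf N$ can be written down. We reserve the term \emph{string} for words over auxiliary finite alphabets. Let $s=s_1\cdots s_n$ be a non-empty binary string. A \emph{chain of type} $s$ is a word
\begin{equation}\label{chain}
x_0t_0\,\mathbf l_1t_1\,\mathbf l_2t_2\cdots\mathbf l_nt_n\,x_n
\end{equation}
in which the \emph{link} $\mathbf l_i$ is $x_iz_ix_{i-1}$ if $s_i=1$, and is $x_ix_{i-1}$ or $x_{i-1}x_i$ if $s_i=0$. Here the $x_i,t_i,z_i$ are arbitrary pairwise distinct letters. A \emph{substitution} replaces letters by non-empty words. A word $\mathbf u$ is a \emph{pattern} of $\mathbf w$ if $\mathbf w=\mathbf p\theta(\mathbf u)\mathbf q$ for a substitution $\theta$ and possibly empty words $\mathbf p,\mathbf q$.

Let $\alpha\in(0,1)$ be irrational. For a binary string $r$, put $d_\alpha(r)=|r|_1-\alpha|r|$, where $|r|$ is the length of $r$ and $|r|_1$ is its number of ones. Let $L_\alpha$ be the set of binary strings all of whose factors $r$ satisfy $|d_\alpha(r)|<1$. Let $W_\alpha$ be the set of patterns of chains with types in $L_\alpha$. Define $\mathbf V_\alpha$ by all identities $\mathbf u\approx\mathbf v$ such that
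\begin{equation}\label{syntactic}
\mathbf p\theta(\mathbf u)\mathbf q\in W_\alpha\iff\mathbf p\theta(\mathbf v)\mathbf q\in W_\alpha\qquad\text{for all }\mathbf p,\theta,\mathbf q.
\end{equation}
In other words, $\mathbf V_\alpha$ is generated by the syntactic semigroup of $W_\alpha$.

\begin{theorem}\label{explicit}
The varieties $\mathbf V_\alpha$, for irrational $\alpha\in(0,1)$, are pairwise distinct limit subvarieties of $\mathbf N$.
\end{theorem}

Jackson~\cite{Jackson-00} proved that a monoid with the isoterm $xyx$ generates a semigroup variety with continuum many subvarieties. Theorem~\ref{explicit} shows that continuum many of them are limit varieties. The closest earlier undecidability results known to us are Murski\u\i's finitely based variety with undecidable equational theory~\cite{Murskii}, and Popov's theorem~\cite{Popov} that the finite basis property cannot be recognized from a recursive, in general infinite, set of identities. Our results do not settle the recognition problem for monoid varieties, or for varieties given by a finite generating semigroup.

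Section~\ref{prelim} contains auxiliary results. Section~\ref{var N} translates length-preserving presentations into subvarieties of $\mathbf N$. In Section~\ref{nilpotency} we show that nilpotency of such presentations is undecidable. Theorems~\ref{main} and~\ref{explicit} are proved in Sections~\ref{proof main} and~\ref{proof explicit}.

\section{Preliminaries}\label{prelim}

The set of letters of a word $\mathbf w$ is denoted by $\con(\mathbf w)$. A letter of $\mathbf w$ is \emph{simple} if it occurs once, and \emph{multiple} otherwise. A letter \emph{surrounds} the positions that lie between two of its occurrences. A \emph{cut letter} is a simple letter that no letter surrounds. Thus the parts of a word on the two sides of a cut letter have no common letters.

A \emph{deduction step} by an identity $\mathbf u\approx\mathbf v$ replaces $\mathbf p\theta(\mathbf u)\mathbf q$ by $\mathbf p\theta(\mathbf v)\mathbf q$ or conversely. An identity follows from a set $\Sigma$ exactly when its sides are connected by deduction steps by members of $\Sigma$. A word $\mathbf w$ is \emph{non-zero} in a variety if that variety violates $\mathbf w\approx0$.

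We use Higman's lemma~\cite{Higman}: in an infinite sequence of strings over a finite alphabet, some term is a subsequence of a later term. Its use in finite basis proofs is classical. The comparison of identities at their first difference in the next proof is modelled on~\cite{AMM}.

\begin{lemma}\label{DCC}
Let $\mathbf V$ be a finitely based variety and $K\ge2$. Suppose that, in each word that is non-zero in $\mathbf V$, any $K$ consecutive positions contain a cut letter. Then $\mathbf V$ is hereditarily finitely based.
\end{lemma}

\begin{proof}
It suffices to rule out a strictly descending chain $\mathbf U_1\supset\mathbf U_2\supset\cdots$ of subvarieties. Note that $\mathbf V$ satisfies $x^K\approx0$. A \emph{fork} of a variety $\mathbf U$ is a triple $(\mathbf p,\mathbf r,y)$ such that $\mathbf U$ satisfies $\mathbf{pr}\approx\mathbf py\mathbf s$ for some $\mathbf s$. Here $y$ is a letter and $\mathbf p,\mathbf r,\mathbf s$ may be empty, but $\mathbf{pr}$ may not.

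We claim that $\mathbf U_{i+1}$ has a fork that $\mathbf U_i$ lacks. Suppose not, and take an identity $\mathbf u\approx\mathbf v$ of $\mathbf U_{i+1}$ that fails in $\mathbf U_i$. We may assume that $\mathbf v$ is non-zero in $\mathbf U_i$. For this $\mathbf v$, choose $\mathbf u$ so that the longest common prefix $\mathbf p$ of $\mathbf u$ and $\mathbf v$ is as long as possible. Write $\mathbf u=\mathbf{pr}$. If $\mathbf p\ne\mathbf v$, then $\mathbf v$ begins with $\mathbf py$ for some $y$. So $(\mathbf p,\mathbf r,y)$ is a fork of $\mathbf U_{i+1}$, and $\mathbf U_i$ satisfies some $\mathbf u\approx\mathbf py\mathbf s$. The word $\mathbf py\mathbf s$ contradicts the choice of $\mathbf u$. If $\mathbf p=\mathbf v$, then $\mathbf u$ begins with some $\mathbf vy$. The fork formed by $\mathbf v$, the empty word and $y$ gives $\mathbf v\approx\mathbf vy\mathbf s\approx\mathbf v(y\mathbf s)^K\approx0$ in $\mathbf U_i$, again a contradiction.

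So let $(\mathbf p_i,\mathbf r_i,y_i)$ be a fork of $\mathbf U_{i+1}$ but not of $\mathbf U_i$. The word $\mathbf w_i=\mathbf p_i\mathbf r_i$ is non-zero in $\mathbf V$, since otherwise $\mathbf V$ satisfies $\mathbf w_i\approx\mathbf p_iy_i^K$. Split $\mathbf w_i$ after each cut letter, allowing the last piece to be empty. The pieces have length at most $K$, and different pieces have no common letters. Put three kinds of marks on them: on the last piece, on the first position of $\mathbf r_i$, and on the occurrences of $y_i$. Up to renaming letters, there are finitely many marked pieces.

By Higman's lemma, there are $i<j$ such that the same kinds of marks are present in $\mathbf w_i$ and $\mathbf w_j$, and the sequence of marked pieces of $\mathbf w_i$ is a subsequence of that of $\mathbf w_j$. Let $\theta$ send each letter of $\mathbf w_i$ to its counterpart in $\mathbf w_j$. For a cut letter, append to this counterpart all skipped pieces up to the next matched piece. If $y_i\notin\con(\mathbf w_i)$, put $\theta(y_i)=y_j$. Let $\mathbf a$ be the product of the skipped pieces at the beginning of $\mathbf w_j$. Then
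\[
\mathbf w_j=\mathbf a\theta(\mathbf w_i),\qquad\mathbf p_j=\mathbf a\theta(\mathbf p_i),
\]
and $\theta(y_i)$ begins with $y_j$. Hence $(\mathbf p_j,\mathbf r_j,y_j)$ is a fork of $\mathbf U_{i+1}$, and so of its subvariety $\mathbf U_j$. This is a contradiction.
\end{proof}

The set $L_\alpha$ consists of the factors of the Sturmian words of slope $\alpha$; see~\cite[Chapter~2]{Lothaire}. We need the following standard properties.

\begin{lemma}\label{Sturm}
Let $\alpha,\beta\in(0,1)$ be distinct irrational numbers.
\begin{itemize}
\item[\textup{(i)}] The set $L_\alpha$ contains strings of every length. Each of its strings is a factor of all its sufficiently long strings.
\item[\textup{(ii)}] The set $L_\alpha\cap L_\beta$ is finite.
\item[\textup{(iii)}] For each $n$, only finitely many strings in $L_\alpha$ have a period at most $n$. There are arbitrarily long strings outside $L_\alpha$ whose proper factors all lie in $L_\alpha$.
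\item[\textup{(iv)}] If $s,s'\in L_\alpha$ are non-empty and $asb\in L_\alpha\Leftrightarrow as'b\in L_\alpha$ for all strings $a,b$, then $s=s'$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Every string given by $s_j=\lfloor j\alpha+\rho\rfloor-\lfloor(j-1)\alpha+\rho\rfloor$ lies in $L_\alpha$. Conversely, let $s\in L_\alpha$ and put $d_j=d_\alpha(s_1\cdots s_j)$ for $0\le j\le|s|$. Then $s$ is given by this formula for all $\rho$ in the non-empty interval $(\max d_j,1+\min d_j)$. It remains to recall that all orbits of an irrational rotation visit a given open arc with uniformly bounded gaps.

(ii) A common string $s$ satisfies $|s|\,|\alpha-\beta|<2$.

(iii) If $r$ is non-empty, then $d_\alpha(r^j)=jd_\alpha(r)$ is unbounded. This gives the first assertion. If the second fails, then $L_\alpha$ is defined by forbidding factors of length at most some $k\ge1$. By~(i), it contains a string $aba$ with $|a|=k$. It then contains all powers of $ab$, which is impossible.

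(iv) A long string in $L_\alpha$ has many disjoint occurrences of $s$. Replacing them by $s'$ keeps it in $L_\alpha$, so $d_\alpha(s)=d_\alpha(s')$ and hence $|s|=|s'|$. Suppose that $s$ is lexicographically greater than $s'$. Repeated replacement of $s$ by $s'$ then terminates and yields arbitrarily long strings in $L_\alpha$ that avoid $s$, contrary to~(i). The other case is symmetric.
\end{proof}

A \emph{presentation} is a possibly infinite set of relations over a finite alphabet, each of the form $u=v$ with $|u|=|v|\ge1$, or $u=\mathsf{zero}$ with $|u|\ge1$. Two strings are \emph{equivalent} if relations of the first kind transform one into the other. A string is \emph{null} if it is equivalent to a string with a factor $u$ for which $u=\mathsf{zero}$ is a relation. A presentation is \emph{nilpotent} if all strings of some length are null, and \emph{quadratic} if all strings in its relations have length two. It is \emph{binary} if its alphabet is $\{0,1\}$ and $|u|_1=|v|_1$ for each relation $u=v$.

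\section{The variety \textbf{N} and its subvarieties}\label{var N}

Let $\mathbf c(s)$ be the chain~\eqref{chain} of type $s$ in which all links of type $0$ are written as $x_ix_{i-1}$, and the middle letters of the other links are named $z_1,z_2,\dots$ from left to right. For a binary presentation $Q$, let $\mathbf N(Q)$ be the subvariety of $\mathbf N$ defined by the identities $\mathbf c(s)\approx\mathbf c(s')$ and $\mathbf c(s)\approx0$ that correspond to the relations $s=s'$ and $s=\mathsf{zero}$ of $Q$. The two sides of each identity of the first kind involve the same letters.

This section establishes the following.

\begin{proposition}\label{translation}
Let $Q$ be a binary presentation.
\begin{itemize}
\item[\textup{(i)}] The variety $\mathbf N(Q)$ satisfies $\mathbf c(s)\approx0$ if and only if $s$ is null.
\item[\textup{(ii)}] If $Q$ is nilpotent, then $\mathbf N(Q)$ is hereditarily finitely based.
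\end{itemize}
\end{proposition}

The identities~\eqref{swap} and their deletions allow us to interchange adjacent occurrences of two multiple letters. We call this a \emph{swap}. If a word is non-zero in $\mathbf N$, then each of its multiple letters occurs exactly twice and surrounds at most five letters. At least one of these is simple, since otherwise swaps would produce a square.

Recall that $\mathbf u$ is an \emph{isoterm} for a monoid if the monoid satisfies no non-trivial identity $\mathbf u\approx\mathbf v$.

\begin{lemma}\label{inside}
If $xyx$ is an isoterm for a monoid $M$, then $\mathbf N$ lies in the semigroup variety generated by $M$.
\end{lemma}

\begin{proof}
Let $M$ satisfy $\mathbf u\approx\mathbf v$. We may assume that $\mathbf u$ is non-zero in $\mathbf N$. Identities of $M$ are closed under deletion of letters, and factors of isoterms are isoterms. Hence $\mathbf u$ and $\mathbf v$ have the same multiple letters, and the same simple letters in the same order. A multiple letter $x$ of $\mathbf u$ occurs twice and surrounds a simple letter. Since $xyx$ is an isoterm, $x$ occurs twice in $\mathbf v$ and surrounds the same simple letters there. So $\mathbf v$ is obtained from $\mathbf u$ by swaps.
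\end{proof}

The following properties of a chain~\eqref{chain} are immediate. No factor of length two occurs in it twice. The first occurrences of $x_0,\dots,x_n$ appear in this order, as do the second occurrences. Each $x_i$ surrounds at most five letters, and it is the only letter surrounding $t_i$. Two adjacent multiple letters form a link of type $0$. In particular, a chain has no cut letters, and none of the words in~\eqref{zero} is a pattern of it.

If the links of a chain $\mathbf w$ appear, up to renaming letters, as consecutive links of a chain $\widehat{\mathbf w}$, then $\mathbf w$ is a pattern of $\widehat{\mathbf w}$. Indeed, after renaming, let $\theta$ send $t_0$ to the factor of $\widehat{\mathbf w}$ between the first $x_0$ and $\mathbf l_1$, send $t_n$ to the factor between $\mathbf l_n$ and the second $x_n$, and fix the other letters. Then $\widehat{\mathbf w}=\mathbf p\theta(\mathbf w)\mathbf q$. Given strings $a$ and $b$, we can thus pass from a chain of type $s$ to one of type $asb$, using new letters and writing the added links as in $\mathbf c(asb)$. We call the resulting triple $(\mathbf p,\theta,\mathbf q)$ an \emph{extension by} $(a,b)$. Apart from the choice of new letters, it depends only on $a$, $b$ and the letters $t_0,t_n$.

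\begin{lemma}\label{rigidity}
Let $\mathbf u$ be a word without cut letters. Let $y_0,\dots,y_m$, where $m\ge1$, be its multiple letters in the order of their first occurrences. If the chain~\eqref{chain} equals $\mathbf p\theta(\mathbf u)\mathbf q$, then there is $j$ such that $\theta(y_i)=x_{j+i}$ for all $i$, and $\theta$ maps a factor of $\mathbf u$ letter by letter onto $\mathbf l_{j+1}t_{j+1}\cdots\mathbf l_{j+m}$.

In particular, if $\mathbf u$ is a chain, then its type is $s_{j+1}\cdots s_{j+m}$.
\end{lemma}

\begin{proof}
The image of a multiple letter occurs twice in the chain, so it is one of $x_0,\dots,x_n$. The indices of $\theta(y_0),\dots,\theta(y_m)$ strictly increase. Suppose that $\theta(y_{i-1})=x_a$ and $\theta(y_i)=x_b$ with $b>a+1$. Then $t_{a+1}$ lies in the image of a simple letter of $\mathbf u$. Only $x_{a+1}$ surrounds $t_{a+1}$, and $x_{a+1}$ is not the image of a multiple letter. So this simple letter is a cut letter, a contradiction.

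Thus $\theta(y_i)=x_{j+i}$ for some $j$. The factor $\mathbf l_{j+1}t_{j+1}\cdots\mathbf l_{j+m}$ begins and ends with images of occurrences of the $y_i$. Each of its other letters either is such an image or stands between two of them. In the latter case it is the whole image of a simple letter.
\end{proof}

\begin{lemma}\label{cover}
Let $k\ge1$, and let $\mathbf w$ be non-zero in $\mathbf N$. If $\mathbf w$ has $55(k+1)$ consecutive positions without a cut letter, then swaps transform $\mathbf w$ into a word that has a chain with $k$ links as a pattern.
\end{lemma}

\begin{proof}
Each position of $\mathbf w$ is within distance five of a simple letter. So the set $J$ of simple letters in the given positions has at least $5(k+1)$ elements. Choose a minimal family of multiple letters that together surround all of $J$. It has at least $k+1$ members. Each member $y_i$ surrounds a letter $t_i\in J$ that no other member surrounds. Number the members so that $t_0,t_1,\dots$ appear in this order.

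The second occurrence of $y_{i-1}$ and the first occurrence of $y_i$ both lie between $t_{i-1}$ and $t_i$. If that of $y_i$ comes first, they bound a factor $y_i\mathbf zy_{i-1}$, with $\mathbf z$ possibly empty. Otherwise there is no simple letter between them, since it would belong to $J$ and no member of the family would surround it. In this case we make them adjacent by swaps. Either way we get an instance of a link between $t_{i-1}$ and $t_i$. After doing this for $i=1,\dots,k$, the factor from the first $y_0$ to the second $y_k$ is a substitution instance of a chain with $k$ links.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{translation}]
(i) Chains of the same type differ only by swaps and renaming. Let $s=s'$ be a relation. Applying an extension by $(a,b)$ to $\mathbf c(s)\approx\mathbf c(s')$ shows that $\mathbf c(asb)\approx0$ holds in $\mathbf N(Q)$ if and only if $\mathbf c(as'b)\approx0$ does. Also, $\mathbf c(s)\approx0$ implies $\mathbf c(asb)\approx0$. Hence $\mathbf c(s)\approx0$ holds for every null string $s$.

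Conversely, consider the set of chains of non-null type. By Lemma~\ref{rigidity} and the properties listed above, no defining identity of the form $\mathbf u\approx0$ applies to such a chain. A deduction step by~\eqref{swap} or one of its deletions reverses a link of type $0$. By Lemma~\ref{rigidity}, a step by $\mathbf c(s)\approx\mathbf c(s')$ replaces consecutive links of types $s$ by links of types $s'$ in the same letters, or conversely. So our set is closed under deduction. Since $\mathbf c(s)y$ is not a chain, $\mathbf c(s)\approx0$ fails whenever $s$ is not null.

(ii) Suppose that all strings of length $k$ are null. By~(i), $\mathbf N(Q)$ lies in the finitely based subvariety of $\mathbf N$ defined by $\mathbf c(s)\approx0$ for all $s$ of length $k$. This subvariety is hereditarily finitely based by Lemmas~\ref{cover} and~\ref{DCC}.
\end{proof}

\section{Nilpotency of quadratic presentations}\label{nilpotency}

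This section establishes the following.

\begin{proposition}\label{engine}
From a Turing machine $T$ one can compute a quadratic presentation that is nilpotent if and only if $T$ halts on the empty tape.
\end{proposition}

The usual encoding of a machine by a presentation does not suffice, because \emph{every} long string must become null, including those that contain no head. We use self-simulation instead. This idea comes from the work of G\'acs~\cite{Gacs} on cellular automata and of Durand, Romashchenko and Shen~\cite{DRS} on tilings. Related results include the finitely presented infinite nilsemigroup of~\cite{IPKB}, the finitely presented nil algebra of~\cite{OpenAI}, and the undecidability of nilpotency of a single element~\cite{IPM}. None of them is used here.

We first show how one presentation can simulate another. Let $P$ be a quadratic presentation over the alphabet $\{0,1\}^m$, and put $h=2m+2$. Write a binary string of length $h$ as $\sigma r_0r_1\sigma'$, where $\sigma,\sigma'$ are bits and $|r_0|=|r_1|=m$. Its \emph{value} is the letter $r_{\sigma+\sigma'}$, with the index taken modulo $2$. The value of $z\in\{0,1\}^{2h}$ is the two-letter string formed by the values of its halves.

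A \emph{move} is one of the sets $\{i\}$, for $1\le i\le2h$, or the set $\{h,h+1\}$. For a move $\mu$, let $z^\mu$ be $z$ with the bits in $\mu$ flipped. The move is \emph{legal at} $z$ if the values of $z$ and $z^\mu$ coincide or are the two sides of a relation of $P$, in either order. It is then legal at $z^\mu$ too. We call $z$ \emph{fatal} if $u=\mathsf{zero}$ is a relation of $P$, where $u$ is the value of $z$. Any relation $ab=cd$ can be carried out by legal moves: write $c$ and $d$ bit by bit into the two unused registers, and then make the move $\{h,h+1\}$.

A \emph{program} is a finite set of states, one of which is the start state. Each state $q$ has a position $i(q)\in\{1,\dots,2h\}$ and two successors $q^0,q^1$. A successor is a state or one of the answers \emph{yes} and \emph{no}, and directed cycles are not allowed. On input $z$, the program passes from $q$ to $q^{z_{i(q)}}$. Suppose that we have programs $\Pi_\mu$ deciding whether $\mu$ is legal at $z$, and a program $\Pi_\dagger$ deciding whether $z$ is fatal.

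Introduce \emph{principal states} $*$, $\dagger$ and $g_\mu$, one $g_\mu$ for each move. Take disjoint copies of the programs according to the following table, identifying their answers with principal states:
\[
\begin{array}{c|c|c|c}
\text{copy of}&\text{start state attached to}&\textit{yes}&\textit{no}\\\hline
\Pi_\dagger&*&\dagger&*\\
\Pi_\mu&*&g_\mu&*\\
\Pi_\mu&g_\mu&g_\mu&\dagger
\end{array}
\]
The principal states and the states of these copies are the \emph{working states}. For $z\in\{0,1\}^{2h}$, let $\Gamma_z$ be the undirected graph on the working states that joins each start state to the state it is attached to, and each program state $q$ to $q^{z_{i(q)}}$.

\begin{lemma}\label{components}
In $\Gamma_z$, every state is connected to $*$ or to $\dagger$. The state $g_\mu$ is connected to $*$ if $\mu$ is legal at $z$, and to $\dagger$ if it is not. The states $*$ and $\dagger$ are connected if and only if $z$ is fatal.
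\end{lemma}

\begin{proof}
The computation from any program state ends in a unique principal state. Contract each program state to that principal state. Apart from loops, the remaining edges join $*$ to $\dagger$ when $z$ is fatal, $*$ to $g_\mu$ when $\mu$ is legal, and $g_\mu$ to $\dagger$ when $\mu$ is not legal.
\end{proof}

We now define a presentation $P'$. Its letters are
\[
\mathsf L(i,\beta),\qquad\mathsf R(j,\beta),\qquad\mathsf H(i,j,q,\beta),
\]
where $\beta$ is a bit and $i,j\ge1$. For $\mathsf L$ and $\mathsf R$ we require $i,j<2h$. For $\mathsf H$, the \emph{head}, either $q$ is a new symbol $\circ$ and $i+j-1=h$, or $q$ is a working state and $i+j-1=2h$. A \emph{segment} is a string
\[
\mathsf L(1,\cdot)\cdots\mathsf L(i-1,\cdot)\,\mathsf H(i,j,q,\cdot)\,\mathsf R(j-1,\cdot)\cdots\mathsf R(1,\cdot).
\]
It is \emph{idle} if $q=\circ$, and \emph{busy} otherwise. Its bits form its \emph{content}, of length $h$ or $2h$ respectively. The value of a product of segments is the concatenation of the values of their contents.

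A two-letter string is \emph{admissible} if it occurs in a product of segments. Explicitly, with bits and states omitted, $\mathsf L(i)$ must be followed by $\mathsf L(i+1)$ or $\mathsf H(i+1,\cdot)$. The letters $\mathsf H(\cdot,j)$ and $\mathsf R(j)$ must be followed by $\mathsf R(j-1)$ if $j>1$, and by $\mathsf L(1)$ or $\mathsf H(1,\cdot)$ if $j=1$. The relations of $P'$ are as follows.
\begin{itemize}
\item[(R1)] Each inadmissible two-letter string equals $\mathsf{zero}$.
\item[(R2)] $\mathsf H(i,j,q,\beta)\,\mathsf R(j-1,\gamma)=\mathsf L(i,\beta)\,\mathsf H(i+1,j-1,q,\gamma)$.
\item[(R3)] $\mathsf H(h,1,\circ,\beta)\,\mathsf H(1,h,\circ,\gamma)=\mathsf H(h,h+1,*,\beta)\,\mathsf R(h,\gamma)$.
\item[(R4)] $\mathsf H(i,j,q,\beta)=\mathsf H(i,j,q',\beta)$ if $q$ is a start state attached to $q'$, or if $i(q)=i$ and $q'=q^\beta$.
\item[(R5)] $\mathsf H(i,j,g_{\{i\}},0)=\mathsf H(i,j,g_{\{i\}},1)$ and, for $\mu=\{h,h+1\}$,
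\[
\mathsf H(h,h+1,g_\mu,\beta)\,\mathsf R(h,\gamma)=\mathsf H(h,h+1,g_\mu,1-\beta)\,\mathsf R(h,1-\gamma).
\]
\item[(R6)] $\mathsf H(i,j,\dagger,\beta)=\mathsf{zero}$.
\end{itemize}
Each one-letter relation here stands for all relations obtained by appending one letter on the left or on the right. Thus $P'$ is quadratic.

\begin{lemma}\label{simulation}
If $P$ is nilpotent, then so is $P'$. If $P$ has a non-null string of length $k$, then $P'$ has a non-null string of length $hk$.
\end{lemma}

\begin{proof}
On a product of segments, (R2) moves a head within its segment. The relation (R3) fuses two adjacent idle segments into a busy one in state $*$, or splits such a segment. Together with (R2), the relations (R4) move the state of a busy segment with content $z$ along the edges of $\Gamma_z$, and (R5) makes the move $\mu$ when the state is $g_\mu$.

Suppose that all strings of length $k$ are null in $P$, but some string of length $2h(k+1)$ is non-null in $P'$. By (R1), it contains a product of $k$ segments, which is also non-null. By Lemma~\ref{components} and (R6), each busy segment in this product can be brought to the state $*$ and split. We obtain a non-null product of at least $k$ idle segments. Its value is null in $P$.

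Each application of a relation of $P$ to this value can be imitated in $P'$. We fuse the two segments concerned, make the required legal moves by passing from $*$ to $g_\mu$ and back, and split the result. Eventually two adjacent segments have fatal joint content. We fuse them and pass to the state $\dagger$, a contradiction. So $P'$ is nilpotent.

For the second assertion, call a product of segments \emph{good} if its value is non-null in $P$ and the state of each busy segment is connected to $*$ in $\Gamma_z$, where $z$ is the content of that segment. Such a $z$ is not fatal. By Lemma~\ref{components}, the state $\dagger$ does not occur in a good string, and $g_\mu$ occurs only when $\mu$ is legal. Thus (R1) and (R6) do not apply to good strings.

Clearly, (R2)--(R4) preserve goodness. An application of (R5) makes a legal move, so the value remains non-null. The state $g_\mu$ is connected to $*$ in $\Gamma_{z^\mu}$ because $\mu$ is legal at $z^\mu$. Hence (R5) preserves goodness too, and good strings are non-null. Finally, a non-null string of length $k$ in $P$ is the value of a product of $k$ idle segments, and this product is good.
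\end{proof}

\begin{proof}[Proof of Proposition~\ref{engine}]
We construct presentations $P_n$ over $\{0,1\}^n$ such that, for large $n$, $P_n$ simulates $P_{n+1}$ unless $T$ halts within $\log_2n$ steps.

Let $E$ be any deterministic Turing machine with a read-only input tape and one work tape over a fixed alphabet. Its inputs will be pairs $(z,\tau)$, where $z$ is a binary string and $\tau$ is $\dagger$ or a move written in binary. Fix $n$, and put $m=n+1$, $h=2m+2$ and $b=\lceil\sqrt n\,\rceil$.

For each $\tau$, we define a program $\Pi_\tau$ on $z\in\{0,1\}^{2h}$. A state consists of a control state of $E$, the positions of its two heads, the content of the first $b$ work cells, and a $b$-bit counter. The start state is the initial configuration with counter zero. A state reads the bit of $z$ under the input head; if that head is outside $z$, it reads and ignores the first bit. Its successor is the next configuration of $E$ on $(z,\tau)$, with the counter increased by one. An accepting configuration leads instead to \emph{yes}. A rejecting configuration, a head leaving its permitted range, or an overflow of the counter leads to \emph{no}. The counter excludes cycles. If $E$ halts on $(z,\tau)$ within $b$ cells and fewer than $2^b$ steps, then $\Pi_\tau$ gives the same answer as $E$.

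The alphabet and relations (R1)--(R6) make sense for any family of programs, so form them for this family. Each letter is a tuple with a fixed number of fields, of total length $O(\sqrt n)$ for fixed $E$. When the fields fit into $n$ bits, encode the letter by concatenating them in fixed widths and filling all unused places with zeros. Add the relation $u=\mathsf{zero}$ for each two-letter string $u$ containing an element of $\{0,1\}^n$ that encodes no letter. This gives a quadratic presentation $P(E,n)$ over $\{0,1\}^n$. We make two exceptions: if the fields do not fit, or if $T$ halts within $\log_2n$ steps, then $P(E,n)$ consists of the relations $u=\mathsf{zero}$ for all two-letter strings $u$.

Consider the following task. We are given a description of $E$ and an input $(z,\tau)$ with $|z|=4n+4$. We must decide, with respect to $P(E,n)$, whether $\tau$ is legal at $z$ or, for $\tau=\dagger$, whether $z$ is fatal. This can be done with $O(\log n)$ work cells, where the constant is computable from $E$ and $T$. Indeed, the first $\log_2n$ steps of $T$ take this much space. The bits of the letters involved can be read from $z$ with a fixed number of pointers. Checking the encodings and (R1)--(R6) then amounts to comparing fields, checking that a binary number is another plus one, and checking that one written configuration follows from another by \emph{one} step of $E$. All these checks are done bit by bit, without copying the configurations and without running $E$.

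By Kleene's recursion theorem (see~\cite[Section~6.1]{Sipser}), we can compute from $T$ a machine $E$ that writes its own description on the work tape and then performs this task. Put $P_n=P(E,n)$ for this $E$. Writing the description takes constant space. Thus $E$ decides legality and fatality for $P_n$ in space $O(\log n)$, and hence in polynomial time, with bounds computable from $T$. We can therefore compute $n_0$ such that, for all $n\ge n_0$, the fields fit into $n$ bits and $E$ answers every such question about $P_{n+1}$ within $b$ cells and fewer than $2^b$ steps.

Let $n\ge n_0$, and suppose that $T$ does not halt within $\log_2n$ steps. The programs used in $P_n$ then decide legality and fatality for $P_{n+1}$. So $P_n$ is $(P_{n+1})'$ together with some extra letters, all of whose two-letter products are null. Both assertions of Lemma~\ref{simulation} therefore apply to $P_{n+1}$ and $P_n$.

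If $T$ halts, then $P_n$ is nilpotent by definition whenever $\log_2 n$ is at least its running time. Downward induction shows that $P_{n_0}$ is nilpotent. Suppose that $T$ does not halt. Every quadratic presentation has a non-null string of length one. Starting from $P_{n_0+k}$ and applying Lemma~\ref{simulation} $k$ times, we get a non-null string of length at least $2^k$ in $P_{n_0}$. Thus $P_{n_0}$ is the required presentation.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof main}

Let $P$ be the presentation given by Proposition~\ref{engine}, and let $A$ be its alphabet. Put $m=2|A|$ and $d=m+4$. Encode the elements of $A\times\{0,1\}$ by the \emph{codewords}
\[
11\,0^i\,1\,0^{m+1-i},\qquad1\le i\le m.
\]
Each has length $d$ and contains three ones. In a product of codewords, $11$ occurs only at the beginnings of the codewords. For $w\in A^k$ and $s\in\{0,1\}^k$, let $\kappa(w,s)$ be the product of the codewords of $(w_1,s_1),\dots,(w_k,s_k)$.

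Let $Q$ be the finite binary presentation with the following relations:
\begin{itemize}
\item $\kappa(u,s)=\kappa(v,s)$ for each relation $u=v$ of $P$ and each $s\in\{0,1\}^2$;
\item $\kappa(u,s)=\mathsf{zero}$ for each relation $u=\mathsf{zero}$ of $P$ and each $s\in\{0,1\}^2$;
\item $r=\mathsf{zero}$ for each string $r$ of length $d+2$ that occurs in no product of codewords.
\end{itemize}
For irrational $\alpha\in(0,1)$, obtain $Q_\alpha$ from $Q$ by adding all relations $\kappa(w,s)=\mathsf{zero}$ with $s\notin L_\alpha$.

\begin{lemma}\label{coding}
If $P$ is nilpotent, then so is $Q$. If $P$ is not nilpotent, then no $Q_\alpha$ is nilpotent. The presentation $Q_\alpha\cup Q_\beta$ is nilpotent whenever $\alpha\ne\beta$.
\end{lemma}

\begin{proof}
In a string that is non-null in $Q$, every factor of length $d+2$ contains $11$. If it begins with $11$, it is a codeword followed by $11$. Hence every non-null string of length $(k+2)d$ contains a product of $k$ codewords.

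A codeword occurs in a product of codewords only as one of its terms. So the strings equivalent to $\kappa(w,s)$ are exactly the $\kappa(w',s)$ with $w'$ equivalent to $w$ in $P$. Therefore $\kappa(w,s)$ is null in $Q$ exactly when $w$ is null in $P$. It is null in $Q_\alpha$ exactly when $w$ is null in $P$ or $s\notin L_\alpha$. The three assertions now follow, the last two by Lemma~\ref{Sturm}(i),(ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $\mathbf N_T=\mathbf N(Q)$. Its finite defining set of identities is computable from $T$. If $T$ halts, then $Q$ is nilpotent, and $\mathbf N_T$ is hereditarily finitely based by Proposition~\ref{translation}(ii).

Suppose that $T$ does not halt, and let $\alpha\ne\beta$. By Lemma~\ref{coding} and Proposition~\ref{translation}, the variety
\[
\mathbf N(Q_\alpha)\cap\mathbf N(Q_\beta)=\mathbf N(Q_\alpha\cup Q_\beta)
\]
is hereditarily finitely based and satisfies $\mathbf c(s)\approx0$ for all long $s$, whereas $\mathbf N(Q_\alpha)$ has arbitrarily long non-zero chains. So the subvarieties $\mathbf N(Q_\alpha)$ of $\mathbf N_T$ are pairwise distinct. Only countably many of them can be finitely based, and each of the others contains a limit variety. No limit variety lies in two of them, since their intersections are hereditarily finitely based. This proves~(ii). The last assertion follows from the undecidability of the halting problem.
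\end{proof}

\begin{proof}[Proof of Corollary~\ref{no list}]
Otherwise, $T$ fails to halt exactly when $\mathbf U_i\subseteq\mathbf N_T$ for some $i$. This inclusion means that finitely many given identities follow from the basis of $\mathbf U_i$. Hence the non-halting machines would form a recursively enumerable set, which is false.
\end{proof}

\section{Proof of Theorem~\ref{explicit}}\label{proof explicit}

The identities satisfying~\eqref{syntactic} form a fully invariant congruence, so they are exactly the identities of $\mathbf V_\alpha$. The set $W_\alpha$ is closed under taking patterns and does not contain $y^2$. Hence $\mathbf V_\alpha$ satisfies $\mathbf u\approx0$ if and only if $\mathbf u\notin W_\alpha$. In particular, it satisfies~\eqref{zero}. Adjacent multiple letters in a pattern of a chain are mapped onto a link of type $0$, which may be reversed. So $W_\alpha$ is closed under swaps, and $\mathbf V_\alpha\subseteq\mathbf N$. By Lemma~\ref{rigidity}, a chain lies in $W_\alpha$ if and only if its type lies in $L_\alpha$.

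\begin{lemma}\label{stable}
If $\mathbf V_\alpha$ satisfies $\mathbf w\approx\mathbf w'$ and $\mathbf w$ is a chain of type $s\in L_\alpha$, then $\mathbf w'$ is a chain of type $s$ in the same letters.
\end{lemma}

\begin{proof}
Both words lie in $W_\alpha$. If a letter $y$ occurred in just one of them, the substitution $y\mapsto y^2$ would violate~\eqref{syntactic}. So $\con(\mathbf w)=\con(\mathbf w')$.

Next, $\mathbf w'$ has no cut letters. Indeed, suppose that $\mathbf w'=\mathbf u_1y\mathbf u_2$, where $y$ is a cut letter. Let $\mathbf w'$ be a pattern of a chain of type $r\in L_\alpha$. By Lemma~\ref{Sturm}(i), $rr'r\in L_\alpha$ for some long $r'$. A suitable chain of this type contains instances of $\mathbf u_1$ and $\mathbf u_2$, in this order and far apart. These two words have no common letters, so $\mathbf u_1y_1\cdots y_6\mathbf u_2\in W_\alpha$ for new letters $y_1,\dots,y_6$. But substituting $y_1\cdots y_6$ for $y$ in $\mathbf w$ creates a letter that surrounds at least six letters. This contradicts~\eqref{syntactic}.

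Write $\mathbf w$ as in~\eqref{chain}. Choose strings $a,b$ of length two with $asb\in L_\alpha$, and let $(\mathbf p,\theta,\mathbf q)$ be an extension of $\mathbf w$ by $(a,b)$. Continuing the numbering of~\eqref{chain}, we have
\[
\mathbf p=x_{-2}t_{-2}\mathbf l_{-1}t_{-1},\qquad\mathbf q=t_{n+1}\mathbf l_{n+2}t_{n+2}x_{n+2}.
\]
Put $\widehat{\mathbf w}=\mathbf p\theta(\mathbf w)\mathbf q$ and $\widehat{\mathbf w}'=\mathbf p\theta(\mathbf w')\mathbf q$. By what we have just proved, $\widehat{\mathbf w}'$ lies in $W_\alpha$ and has no cut letters. In a pattern of a chain, the first and the second occurrences of the multiple letters come in the same order. For $\widehat{\mathbf w}'$, this order begins with $x_{-2},x_{-1}$ and ends with $x_{n+1},x_{n+2}$. By Lemma~\ref{rigidity}, the factor of $\widehat{\mathbf w}'$ from $\mathbf l_{-1}$ to $\mathbf l_{n+2}$ consists of consecutive links separated by single simple letters. So $\widehat{\mathbf w}'$ is a chain.

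The chains $\widehat{\mathbf w}$ and $\widehat{\mathbf w}'$ have the same second letter and the same penultimate letter. Hence the same extensions apply to both. By~\eqref{syntactic} and Lemma~\ref{Sturm}(iv), they have the same type.

It remains to remove the extension. The letter $x_{-1}$ occurs just twice in $\widehat{\mathbf w}'$, so $t_0$ is simple in $\mathbf w'$. The second link of $\widehat{\mathbf w}'$ starts right after $\mathbf p$ and contains the occurrence of $x_{-1}$ that precedes $t_0$. It therefore ends with $x_{-1}$, and it has the same length as the second link of $\widehat{\mathbf w}$. Thus $\theta(\mathbf w')$ begins with one letter followed by $\theta(t_0)$. Symmetrically, it ends with $\theta(t_n)$ followed by one letter. So $\mathbf w'$ is a chain of type $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{explicit}]
The variety $\mathbf V_\alpha$ satisfies $\mathbf c(s)\approx0$ exactly when $s\notin L_\alpha$. So these varieties are pairwise distinct by Lemma~\ref{Sturm}(i),(ii).

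Let $\mathbf U$ be a proper subvariety of $\mathbf V_\alpha$. By~\eqref{syntactic}, it satisfies some $\mathbf u\approx\mathbf v$ with $\mathbf u\in W_\alpha$ and $\mathbf v\notin W_\alpha$. Then it satisfies $\mathbf u\approx0$, and hence $\mathbf c(s)\approx0$ for some $s\in L_\alpha$. By Lemma~\ref{Sturm}(i), there is $k$ such that every string of length $k$ contains $s$ or lies outside $L_\alpha$. So $\mathbf U$ satisfies $\mathbf c(r)\approx0$ for all $r$ of length $k$. It is finitely based by Proposition~\ref{translation}(ii).

Finally, suppose that $\mathbf V_\alpha$ has a finite basis in which all words have length at most $m$. By Lemma~\ref{Sturm}(iii), there is a string $s\notin L_\alpha$ of length $n\ge2(m+2)$ whose proper factors all lie in $L_\alpha$. We show that deduction steps by the basis preserve the set of chains of type $s$. This is a contradiction, because $\mathbf V_\alpha$ satisfies $\mathbf c(s)\approx0$.

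Let $\mathbf u$ and $\mathbf v$ be the two sides of a basis identity, in either order. Let $\mathbf w=\mathbf p\theta(\mathbf u)\mathbf q$ be a chain~\eqref{chain} of type $s$, and put $\mathbf w'=\mathbf p\theta(\mathbf v)\mathbf q$. By the choice of $n$, some factor $\mathbf l_it_i\mathbf l_{i+1}$ lies entirely within $\mathbf p$, within $\mathbf q$, or within the image of one letter of $\mathbf u$. In the last case that letter is simple. By Lemma~\ref{Sturm}(i),(iii), there is a string $r$ of length $k>n$, with no period at most $n$, such that
\[
\widehat s=s_1\cdots s_i\,r\,s_{i+1}\cdots s_n\in L_\alpha.
\]

Put $y_0=x_i$. Using new letters, form the word $\mathbf g=\mathbf l'_1t'_1\cdots\mathbf l'_kt'_k$, where $\mathbf l'_j$ is $y_jz'_jy_{j-1}$ if $r_j=1$ and $y_jy_{j-1}$ if $r_j=0$. Modify the chosen factor by replacing $x_i$ with $y_k$ in $\mathbf l_{i+1}$ and inserting $\mathbf g$ after $t_i$. This changes one of $\mathbf p,\theta,\mathbf q$, and turns $\mathbf w\approx\mathbf w'$ into an identity $\widehat{\mathbf w}\approx\widehat{\mathbf w}'$ of $\mathbf V_\alpha$. Here $\widehat{\mathbf w}$ is a chain of type $\widehat s$. By Lemma~\ref{stable}, $\widehat{\mathbf w}'$ is a chain of type $\widehat s$ in the same letters.

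The modified factor occurs in $\widehat{\mathbf w}'$ because its new letters do. It occurs only once, since a chain has no repeated factor of length two. It contains both occurrences of each of $y_0,\dots,y_k$, and the occurrences of $y_{j-1}$ and $y_j$ alternate. Hence these are consecutive multiple letters of $\widehat{\mathbf w}'$, and $\mathbf l'_1,\dots,\mathbf l'_k$ are the links between them.

The word $\mathbf w'$ is recovered from $\widehat{\mathbf w}'$ by deleting $\mathbf g$ and renaming $y_k$ as $y_0$. It is therefore a chain whose type is obtained from $\widehat s$ by deleting an occurrence of $r$. Since $|\widehat s|=|r|+n$ and $r$ has no period at most $n$, there is only one such occurrence. Thus $\mathbf w'$ has type $s$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMM} E. Aichinger, P. Mayr and R. McKenzie, \emph{On the number of finite algebraic structures}, J. Eur. Math. Soc. \textbf{16} (2014), 1673--1686.

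\bibitem{DRS} B. Durand, A. Romashchenko and A. Shen, \emph{Fixed-point tile sets and their applications}, J. Comput. System Sci. \textbf{78} (2012), 731--764.

\bibitem{Gacs} P. G\'acs, \emph{Reliable computation with cellular automata}, J. Comput. System Sci. \textbf{32} (1986), 15--78.

\bibitem{Gusev-21} S. V. Gusev, \emph{Limit varieties of aperiodic monoids with commuting idempotents}, J. Algebra Appl. \textbf{20} (2021), 2150160; arXiv:1911.08574.

\bibitem{Gusev-Sapir} S. V. Gusev and O. B. Sapir, \emph{Limit varieties of aperiodic monoids}, arXiv:2510.06854.

\bibitem{Higman} G. Higman, \emph{Ordering by divisibility in abstract algebras}, Proc. London Math. Soc. (3) \textbf{2} (1952), 326--336.

\bibitem{IPKB} I. Ivanov-Pogodaev and A. Kanel-Belov, \emph{Construction of infinite finitely presented nilsemigroup}, arXiv:1412.5221.

\bibitem{IPM} I. Ivanov-Pogodaev and S. Malev, \emph{Finite Gr\"obner basis algebra with unsolvable nilpotency problem and zero divisors problem}, arXiv:1606.01566.

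\bibitem{Jackson-00} M. Jackson, \emph{Finite semigroups whose variety has uncountably many subvarieties}, J. Algebra \textbf{228} (2000), 512--535.

\bibitem{Jackson-05} M. Jackson, \emph{Finiteness properties of varieties and the restriction to finite algebras}, Semigroup Forum \textbf{70} (2005), 159--187.

\bibitem{Kozhevnikov} P. A. Kozhevnikov, \emph{On nonfinitely based varieties of groups of large prime exponent}, Comm. Algebra \textbf{40} (2012), 2628--2644.

\bibitem{Lee-Volkov} E. W. H. Lee and M. V. Volkov, \emph{Limit varieties generated by completely $0$-simple semigroups}, Internat. J. Algebra Comput. \textbf{21} (2011), 257--294.

\bibitem{Lothaire} M. Lothaire, \emph{Algebraic Combinatorics on Words}, Cambridge University Press, 2002.

\bibitem{Murskii} V. L. Murski\u\i, \emph{Examples of varieties of semigroups}, Math. Notes \textbf{3} (1968), 423--427.

\bibitem{OpenAI} OpenAI, \emph{An infinite finitely presented periodic group}, preprint, 2026, github.com/openai/math.

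\bibitem{Perkins} P. Perkins, \emph{Bases for equational theories of semigroups}, J. Algebra \textbf{11} (1969), 298--314.

\bibitem{Pollak-75} G. Poll\'ak, \emph{On hereditarily finitely based varieties of semigroups}, Acta Sci. Math. (Szeged) \textbf{37} (1975), 339--348.

\bibitem{Pollak-89} G. Poll\'ak, \emph{A new example of a limit variety}, Semigroup Forum \textbf{38} (1989), 283--303.

\bibitem{Pollak-Volkov} G. Poll\'ak and M. V. Volkov, \emph{On almost simple semigroup identities}, Colloq. Math. Soc. J\'anos Bolyai \textbf{39} (1985), 287--323.

\bibitem{Popov} V. Yu. Popov, \emph{On the finite basis property for semigroup varieties}, Siberian Math. J. \textbf{43} (2002), doi:10.1023/A:1020163025374.

\bibitem{Sapir-91} M. V. Sapir, \emph{On Cross semigroup varieties and related questions}, Semigroup Forum \textbf{42} (1991), 345--364.

\bibitem{Shevrin-Volkov} L. N. Shevrin and M. V. Volkov, \emph{Identities of semigroups}, Soviet Math. (Iz. VUZ) \textbf{29} (1985), no.~11, 1--64.

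\bibitem{Sipser} M. Sipser, \emph{Introduction to the Theory of Computation}, 3rd ed., Cengage Learning, 2013.

\bibitem{Volkov-82} M. V. Volkov, \emph{An example of a limit variety of semigroups}, Semigroup Forum \textbf{24} (1982), 319--326.

\end{thebibliography}

\end{document}
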